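\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}
\usepackage[capitalize]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Cati}{\mathsf{Cat}_\infty}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\cSet}{\mathsf{cSet}}
\newcommand{\ho}{\mathrm{h}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\DeclareMathOperator*{\colim}{colim}

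\begin{document}
\title[Rigidity of spaces and of $(\infty,1)$-categories]{The homotopy categories of spaces \\ and of $(\infty,1)$-categories are rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove unstable analogues of Schwede's rigidity theorem. If the homotopy category of a model category is equivalent to that of spaces, by an equivalence preserving homotopy pullback squares, then the model category is Quillen equivalent to simplicial sets, and hence to cubical sets. The same holds for $(\infty,1)$-categories and the Joyal model structure.
\end{abstract}

\maketitle

Spaces and $(\infty,1)$-categories are presented by many model categories. Besides simplicial sets, there are cubical sets over a range of box categories \cite{Cis06,DKLS}, including some that come from type theory \cite{ACCRS,CS}. Kapulkin, Lindsey, and Wong \cite{KLW}, for instance, transfer both the Quillen and the Joyal model structure to cubical sets with connections. In each case the comparison with simplicial sets rests on a functor built from the combinatorics of the shapes involved.

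There is an older and weaker idea of what a model should be. Grothendieck's modelizers \cite{Gro83}, from which test categories arose, need only have the classical homotopy category as their localization. Quillen \cite{Qui67} compared homotopy theories through their homotopy categories, equipped with fibration and cofibration sequences. Such data do not determine a model category up to Quillen equivalence in general \cite{DS09}. One may therefore ask whether some category of cubical sets, or any other model category, could have the right homotopy category and still be an exotic model. For spectra, Schwede \cite{Sch07} proved that this cannot happen: the stable homotopy category, as a triangulated category, is \emph{rigid}.

In this paper, we answer the question for spaces and for $(\infty,1)$-categories. In place of distinguished triangles we use the class of commutative squares in the homotopy category that come from homotopy pullbacks. The homotopies filling these squares are not recorded.

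\subsection*{Contributions.} The first result (\cref{thm:spaces}) is that the homotopy category of spaces, with this class of squares, determines the $\infty$-category of spaces. The second (\cref{thm:cat}) is the same statement for $(\infty,1)$-categories; there the given equivalence of homotopy categories even lifts. Consequently, a model category is Quillen equivalent to one of the two cubical models of \cite{KLW} exactly when it has the same homotopy category and squares (\cref{cor:model}). No functor between the model categories is assumed, and they need not be simplicial, proper, or cofibrantly generated. Earlier recognition theorems require more: a comparison functor \cite[\S7.6]{Cis19}, the whole derivator \cite{Ren09}, or axioms on the model itself \cite{Toe05,BSP}. We know of no earlier rigidity theorem for either homotopy category.

As in the stable case \cite{SS02,Sch07}, we study the left adjoint out of the standard model. The stable proof then relies on the Adams filtration and on Toda brackets. Ours shows that the left adjoint preserves cup products, deduces that it preserves the fibers of the maps that pinch off a cell, and concludes by an induction that needs no computation of higher stems.

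\subsection*{Organization.} \cref{sec:squares} fixes the setting. In \cref{sec:comparison}, we construct the comparison with spaces and determine its effect on homology and covering spaces. \cref{sec:spaces} contains the main induction. We treat $(\infty,1)$-categories in \cref{sec:cat}, and return to model structures in \cref{sec:models}.

\section{Distinguished squares}\label{sec:squares}

We write $\Spc$ and $\Cati$ for the $\infty$-categories of spaces and of small $\infty$-categories, $\ho\cD$ for the homotopy category of $\cD$, and $[X,Y]$ for its hom-sets. All homotopy classes are unbased. A map of spaces is \emph{$n$-connected} if its homotopy fibers are $(n-1)$-connected, and \emph{$n$-truncated} if they are $n$-truncated. A simply connected space has \emph{finite type} if its homology groups, or equivalently its homotopy groups, are finitely generated.

Call a commutative square in $\ho\cD$ \emph{distinguished} if it is isomorphic to the image of a pullback square in $\cD$. For $\cD$ with finite limits, an \emph{enhancement} of $\ho\cD$ is a locally small $\infty$-category $\cC$ with finite limits and small colimits, together with an equivalence $\Phi \colon \ho\cC \to \ho\cD$ taking distinguished squares to distinguished squares.

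We always use $\Phi$ to identify $\ho\cC$ with $\ho\cD$. Finite products and coproducts are then the same on both sides. Other constructions carried out in $\cC$ are marked as such, as in ``$\cC$-fiber'' or $\Omega_\cC$; unmarked ones take place in $\cD$. A cospan in $\ho\cD$ lifts to $\cD$ uniquely up to equivalence, so the hypothesis says the following.
\begin{equation}\tag{$*$}\label{star}
\text{The spans } X \leftarrow X \times^{\cC}_Z Y \to Y \text{ and } X \leftarrow X \times_Z Y \to Y \text{ are isomorphic in } \ho\cD.
\end{equation}
The isomorphism is not assumed to be natural, and nothing is assumed about maps induced between pullbacks.

\begin{theorem}[{\cite[\S3.3]{NRS}; see also \cite[\S7.6]{Cis19}}]\label{thm:nrs}
Let $F$ be a functor preserving finite limits between $\infty$-categories that have them. Then $F$ has a left adjoint if and only if $\ho F$ does, and $F$ is an equivalence if and only if $\ho F$ is. \qed
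\end{theorem}

\begin{lemma}\label{lem:reflective}
Let $\cC$ be an enhancement of $\ho\cD$, let $\cD' \subseteq \cD$ be a reflective subcategory, and let $\cC' \subseteq \cC$ be the full subcategory on the same objects. Then $\cC'$ is reflective, its reflection agrees with that of $\cD'$ on homotopy categories, and it is an enhancement of $\ho\cD'$.
\end{lemma}

\begin{proof}
By \eqref{star}, $\cC'$ is closed under finite limits. It is therefore reflective by \cref{thm:nrs}, and in particular cocomplete.
\end{proof}

\section{Spaces: the comparison}\label{sec:comparison}

In this section and the next, $\cC$ is an enhancement of $\ho\Spc$. Its terminal object $1$ gives an adjunction
\[ L \colon \Spc \rightleftarrows \cC : R, \qquad LK = \colim_K 1, \qquad RX = \Map_\cC(1,X), \]
with unit $\eta$ and counit $\varepsilon$. We regard $LK$ and $X$ as spaces, so that $L$ and $R$ induce adjoint endofunctors of $\ho\Spc$.

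\begin{lemma}\label{lem:detect}
We have $\pi_0 RX = \pi_0 X$, and $\pi_n(RX,x)$ has the same cardinality as $\pi_n(X,x)$. A map $f$ is $n$-connected, $n$-truncated, or an equivalence if and only if $Rf$ is.
\end{lemma}

\begin{proof}
First, $\pi_0RX = [1,X]$. Next, $\Omega RX \simeq R\Omega_\cC X$, and $\Omega_\cC X \simeq \Omega X$ by \eqref{star}. All components of a loop space are equivalent, so the statement on $\pi_n$ follows by induction. The fibers of $Rf$ are the images of the $\cC$-fibers of $f$, and these are equivalent to its fibers.
\end{proof}

In particular, $L$ preserves connectedness and simple connectedness. Indeed, these are tested by maps into discrete spaces and into the spaces $BG$, and $R$ preserves both classes.

\begin{lemma}\label{lem:spheres}
For $n \geq 1$, we have $LS^n \simeq S^n$.
\end{lemma}

\begin{proof}
For an abelian group $A$ and $j \geq 1$, the space $RK(A,j)$ is a connected $H$-space whose only homotopy group is in degree $j$ and has the cardinality of $A$. Hence $H^j(LS^n;A) = [S^n, RK(A,j)]$ vanishes for $j \neq n$, and $H^n(LS^n;\bbZ/2)$ has two elements. By universal coefficients, the reduced homology of $LS^n$ is concentrated in degree $n$, where it is free of rank one. This settles the case $n \geq 2$.

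For $n=1$, choose a $1$-connected map $W \to LS^1$ from a wedge of circles. Then $RW \to RLS^1$ is $1$-connected, so $\eta_{S^1}$ lifts to $RW$. By adjunction, $LS^1$ is a homotopy retract of $W$. It is thus aspherical with free fundamental group, and this group has rank one.
\end{proof}

We fix such equivalences from now on.

\begin{corollary}\label{cor:basic}\leavevmode
\begin{enumerate}
\item There is a natural bijection $[S^n,RX] \cong [S^n,X]$. If $n \geq 2$ and both $X$ and $RX$ are connected and simple, it is an isomorphism $\pi_nRX \cong \pi_nX$.
\item We have $RK(A,n) \simeq K(A,n)$, naturally in $A$. Hence there are natural isomorphisms $H^n(LK;A) \cong H^n(K;A)$, written $u \mapsto u'$, and $H_n(LK;\bbZ) \cong H_n(K;\bbZ)$.
\item For a prime $\ell$ and $n \geq 1$, the Bockstein $\beta \colon K(\bbZ/\ell,n) \to K(\bbZ,n+1)$ satisfies $R\beta = b_n\beta$ with $b_n \in (\bbZ/\ell)^\times$.
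\end{enumerate}
\end{corollary}

\begin{proof}
For (2), we have $\pi_nRK(A,n) = H^n(LS^n;A) = A$. This respects addition, which on both sides comes from the $H$-space structure of $K(A,n)$. Homology is recovered from the functor $H^n(-;A) = \Hom(H_n(-),A)$ of an injective group $A$.

The bijection in (1) is the adjunction. By (2), $L(S^n \vee S^n) \simeq S^n \vee S^n$ for $n \geq 2$, compatibly with the two inclusions and with the pinch map. This gives additivity.

For (3), the group $H^{n+1}(K(\bbZ/\ell,n);\bbZ) \cong \bbZ/\ell$ is generated by $\beta$. The fiber of $\beta$ is $K(\bbZ,n)$, hence so is the fiber of $R\beta$. Thus $R\beta \neq 0$.
\end{proof}

The rest of this section deals with fundamental groups. For a group $G$, put $G' = \pi_1RBG$. A subgroup $P \leq G$ gives a connected covering $RBP \to RBG$, and hence a subgroup $P' \leq G'$ defined up to conjugacy.

\begin{lemma}\label{lem:theta}
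Let $M$ be a $G$-module containing an element with trivial stabilizer. Let $n \geq 2$, and let $E \to BG$ be the Borel construction of $K(M,n)$.
\begin{enumerate}
\item The fiber of $RE \to RBG$ is $RK(M,n)$, and $G'$ acts on its homotopy group $M$ through an isomorphism $\theta \colon G' \to G$.
\item Every subgroup of $G'$ is conjugate to some $P'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{star}, we may identify the $\cC$-fiber $\widetilde E \to E$ with the universal covering $K(M,n) \to E$. The group $G' = \pi_1\Map_\cC(1,BG)$ acts on $\widetilde E$ in $\ho(\cC_{/E})$, and $R$ takes this action to the monodromy of $RE \to RBG$. A self-map of $\widetilde E$ that commutes with the projection up to homotopy is homotopic to a deck transformation. The latter is unique, because $G$ acts faithfully on $M$. This defines a homomorphism $\theta$.

We claim that $\theta(P')$ is conjugate to $P$. Put $E_P = E \times^\cC_{BG} BP$, and lift the base point of $BG$ to $BP$ in $\cC$. This gives a factorization $\widetilde E \to E_P \to E$. By \eqref{star}, the second map is a connected covering with group $P$. The first is therefore homotopic to a covering whose deck group $Q$ is conjugate to $P$. So the fibers of
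\[ M = [S^n,\widetilde E] \longrightarrow [S^n,E_P] \]
are the orbits of $Q$. By \cref{cor:basic}(1), this map is also $[S^n,R\widetilde E] \to [S^n,RE_P]$, whose fibers are the orbits of $\theta(P')$. Comparing the orbits of an element with trivial stabilizer gives $\theta(P') = Q$.

Taking $P = G$ shows that $\theta$ is surjective. Suppose that $\theta(g') = 1$. The loop $g'$ is adjoint to a map $S^1 = LS^1 \to BG$; let $P$ be the image of its fundamental group. Since $RS^1 \to RBP$ is $1$-connected and $\eta_{S^1}$ is an equivalence, $P'$ is generated by a conjugate of $g'$. By the claim $P = 1$, so $P'=1$ and $g' = 1$. This proves (1). For (2), a subgroup $H \leq G'$ is conjugate to $P'$ for $P = \theta(H)$.
\end{proof}

\begin{proposition}\label{prop:cover}
Let $K$ be connected. Then $\eta_K$ is an isomorphism on $\pi_1$, and the comparison map $c \colon L\widetilde K \to \widetilde{LK}$ between universal covers is an equivalence.
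\end{proposition}

\begin{proof}
Put $X = LK$ and $G = \pi_1X$. The map $X \to BG$ is $2$-connected, so $\pi_1RX = G'$. The image of $\pi_1K$ in $G'$ is conjugate to some $P'$, so $\eta_K$ lifts to $R(X \times^\cC_{BG} BP)$. By adjunction, the covering of $X$ with group $P$ has a section. Hence $P = G$, and $\pi_1\eta_K$ is surjective. For $\Pi = \pi_1K$, \cref{lem:theta} gives $RB\Pi \simeq B\Pi$. There is thus a map $K \to RB\Pi$ that is an isomorphism on $\pi_1$. It factors through $\eta_K$, so $\pi_1\eta_K$ is injective.

We take the universal cover $\widetilde X$ to be the $\cC$-fiber of $X \to BG$. Then $\widetilde K$ is the pullback of $R\widetilde X \to RX$ along $\eta_K$, and $c$ is adjoint to $\widetilde K \to R\widetilde X$. The source and target of $c$ are simply connected. It suffices to show that $c^*$ is bijective on $H^n(-;A)$ for all $n \geq 2$ and $A \neq 0$.

Apply \cref{lem:theta} to the coinduced module $M = A^G$, and let $s$ be the zero section of $E \to BG$. Fix $h \in G$. By Shapiro's lemma, lifts $X \to E$ of $X \to BG$ are classified by $H^n(\widetilde X;A)$, the class of a lift being the composite
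\[ \widetilde X \longrightarrow \widetilde E = K(M,n) \xrightarrow{\ \ev_h\ } K(A,n). \]
Since $\theta$ is an isomorphism, $M$ is also coinduced as a $G'$-module. So lifts $K \to RE$ of $K \to RBG$ are classified in the same way by $H^n(\widetilde K;A)$, with $Rs$ giving zero.

Given a class $u \in H^n(\widetilde K;A)$, take the corresponding lift $K \to RE$. Its adjoint is a map $X \to E$ in $\cC_{/BG}$. Passing to $\cC$-fibers and applying $\ev_h$ gives a class $v$ with $(c^*v)' = u$. Thus $c^*$ is surjective.

Now let $c^*v = 0$. Choose $f \colon X \to E$ over $BG$, covered by $g \colon \widetilde X \to \widetilde E$, with $v = \ev_1 g$. Make $f$ into a map of $\cC_{/BG}$, and let $g_\cC$ be the induced map of $\cC$-fibers. Both $g$ and $g_\cC$ cover $f$ up to homotopy, so they differ by a deck transformation. Hence $v = \ev_h g_\cC$ for some $h$. For this $h$, the lift $K \to RE$ adjoint to $f$ has class $(c^*v)' = 0$, so it factors through $Rs$. Then $f$ is homotopic to the composite of $X \to BG$ with $s$. Therefore $g$ is null-homotopic and $v = 0$.
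\end{proof}

\section{Spaces: the proof}\label{sec:spaces}

This section proves the following theorem.

\begin{theorem}\label{thm:spaces}
For every enhancement $\cC$ of $\ho\Spc$, the functor $R \colon \cC \to \Spc$ is an equivalence.
\end{theorem}

We first show that $L$ preserves certain fibers, beginning with the multiplicative structure needed to recognize them.

\begin{lemma}\label{lem:cup}
For $p,q \geq 1$ there is a sign $d_{p,q}$ such that $(u \cup v)' = d_{p,q}\, u' \cup v'$ for all $u \in H^p(LK;A)$ and $v \in H^q(LK;\bbZ)$.
\end{lemma}

\begin{proof}
Let $\mu \colon K(A,p) \times K(\bbZ,q) \to K(A,p+q)$ represent the cup product. The class $R\mu$ vanishes on both axes, so it differs from $\mu$ by an endomorphism of $A$. This endomorphism is natural in $A$, hence is multiplication by an integer $d_{p,q}$. The formula holds for this integer, and $d_{p,q} = d_{q,p}$ by graded commutativity.

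Let $\ell$ be a prime, let $K = K(\bbZ/\ell,p) \times K(\bbZ,q)$, and let $u'$ and $v'$ be the fundamental classes. Applying $(-)'$ to the identity $\beta(u \cup v) = \beta u \cup v$ gives
\[ b_{p+q}\, d_{p,q}\, (\beta u' \cup v') = d_{p+1,q}\, b_p\, (\beta u' \cup v'). \]
The class $\beta u' \cup v'$ has order $\ell$. By \cref{cor:basic}(3), $\ell$ divides $d_{p,q}$ if and only if it divides $d_{p+1,q}$.

It remains to see that $d_{1,1} = \pm 1$. Let $T$ be the $2$-torus. By \cref{lem:theta,prop:cover}, the space $LT$ has fundamental group $\bbZ^2$ and contractible universal cover. So it is a torus, and a product of two classes of degree one generates $H^2(LT;\bbZ)$. This forces $d_{1,1}$ to be a unit.
\end{proof}

\begin{lemma}\label{lem:hopf}
If $w \colon S^{2m-1} \to S^m$ has Hopf invariant $h \neq 0$, then $Lw$ has Hopf invariant $\pm h$.
\end{lemma}

\begin{proof}
Let $i \colon S^m \to Q$ be the cofiber of $w$. By \cref{cor:basic}(2) and \cref{lem:cup}, the map $Li$ is the cofiber of some $w_1 \colon S^{2m-1} \to S^m$ of Hopf invariant $\pm h$. Since $Li \circ Lw$ is null, $Lw$ is a multiple of $w_1$. On the other hand, $LQ$ is the $\cC$-cofiber of $Lw$, so every map that kills $Lw$ factors through $Li$. Applying this to the cofiber of $Lw$ shows that $w_1$ is a multiple of $Lw$. As $w_1$ has infinite order, $Lw = \pm w_1$.
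\end{proof}

\begin{lemma}\label{lem:james}
For $m \geq 2$, the comparison map $c \colon L\Omega S^m \to \Omega_\cC LS^m$ is an integral homology isomorphism.
\end{lemma}

\begin{proof}
For odd $m$, the ring $H^*(\Omega S^m;\bbZ)$ is a divided power algebra on a class of degree $m-1$. For even $m$, it is the tensor product of an exterior algebra on a class of degree $m-1$ and a divided power algebra on a class of degree $2m-2$ \cite[\S4.J]{Hat02}. The target of $c$ has this ring by \eqref{star}, and the source has it up to signs by \cref{lem:cup}. These rings are torsion-free, so it suffices to treat the degrees just named.

The adjoint of $c$ is $\Omega\eta \colon \Omega S^m \to \Omega RLS^m = R\Omega_\cC LS^m$, which is an isomorphism on $\pi_{m-1}$ by \cref{cor:basic}(1). A generator $u \colon \Omega_\cC LS^m \to K(\bbZ,m-1)$ is $m$-connected, hence so is $Ru$. Therefore $(c^*u)' = Ru \circ \Omega\eta$ is a generator.

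Now let $m$ be even. We use two classical facts \cite{Whi78}: the Hopf invariant on $\pi_{2m-1}S^m$ is non-zero with finite kernel, and up to sign it is the Hurewicz map $\pi_{2m-2}\Omega S^m \to H_{2m-2}(\Omega S^m) \cong \bbZ$. Let $w$ generate $\pi_{2m-1}S^m$ modulo torsion. Let $h$ be its Hopf invariant and $\widetilde w \colon S^{2m-2} \to \Omega S^m$ its adjoint. By \cref{lem:hopf}, $Lw$ is again a generator modulo torsion. By \cref{cor:basic}(1), so are $\eta \circ w$, then $\Omega\eta \circ \widetilde w$, and finally its adjoint $c \circ L\widetilde w \in \pi_{2m-2}\Omega_\cC LS^m$. Since $\Omega_\cC LS^m \simeq \Omega S^m$, the map $c \circ L\widetilde w$ has degree $\pm h$ on $H_{2m-2}$. So does $L\widetilde w$, and hence $c$ has degree $\pm 1$.
\end{proof}

The next lemma concerns only ordinary spaces. It is a form of Gray's calculation of the fiber of a pinch map \cite{Gra73}, with hypotheses that $L$ preserves.

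\begin{lemma}\label{lem:gray}
Let $Y \xrightarrow{i} K \xrightarrow{q} S^m$ be maps of simply connected spaces of finite type, and take homology with coefficients in a field $\bbF$. Suppose that $qi$ is null-homotopic, that $H_*(K,Y)$ is one-dimensional and lies in degree $m$, and that $\ker q_* = \operatorname{im} i_*$ in $H_m(K)$. Let $V$ be the fiber of $q$. Then $Y \times_K V \to V$ is surjective on homology, and the Poincar\'e series satisfy
\[ p_V(t) = \frac{p_Y(t) - t^{m-1}}{1-t^{m-1}}. \]
\end{lemma}

\begin{proof}
Put $P = Y \times_K V \simeq Y \times \Omega S^m$. The pair $(V,P)$ is a principal $\Omega S^m$-fibration over $(K,Y)$, so its long exact sequence is one of modules over $H_*(\Omega S^m) = \bbF[x]$, with $|x| = m-1$. The module $H_*(P)$ is free. By the relative Serre spectral sequence, $H_*(V,P)$ is free on a class $e$ that maps to a generator of $H_m(K,Y)$.

The image of $H_m(V)$ in $H_m(K)$ lies in $\ker q_* = \operatorname{im} i_*$, so it maps to zero in $H_m(K,Y)$. Hence $e$ does not come from $H_m(V)$, that is, $\partial e \neq 0$. Since $\bbF[x]$ is a domain, $\partial \colon H_*(V,P) \to H_{*-1}(P)$ is injective. Both claims follow.
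\end{proof}

\begin{proposition}\label{prop:pinch}
Let $K = Y \cup e^m$, where $Y$ is a finite simply connected complex and $m \geq 2$. Let $V$ be the fiber of the pinch map $q \colon K \to S^m$, and $V_\cC$ the $\cC$-fiber of $Lq$. Then the comparison map $LV \to V_\cC$ is an equivalence.
\end{proposition}

\begin{proof}
For $m=2$, both $q$ and $Lq$ are surjective on $H_2 = \pi_2$. So in all cases $LV$ and $V_\cC$ are simply connected of finite type, and it suffices to consider homology with coefficients in $\bbF = \bbZ/\ell$ for each prime $\ell$.

The hypotheses of \cref{lem:gray} hold for $Y \to K \to S^m$, and hence for $LY \to LK \to LS^m$ by \cref{cor:basic}(2). By \eqref{star}, $V_\cC \to LK$ is the fiber of $Lq$. So $LV$ and $V_\cC$ have the same Poincar\'e series, and we need only prove surjectivity.

Pulling back to $Y$ and to $LY$, and using the null-homotopy of $Y \to S^m$, we obtain a commutative square
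\[
\begin{tikzcd}
L(Y \times \Omega S^m) \ar[r] \ar[d] & LV \ar[d] \\
LY \times \Omega_\cC LS^m \ar[r] & V_\cC.
\end{tikzcd}
\]
The bottom map is the projection $LY \times^\cC_{LK} V_\cC \to V_\cC$. It is surjective on homology by \eqref{star} and \cref{lem:gray}. The left map is the composite
\[ L(Y \times \Omega S^m) \longrightarrow LY \times L\Omega S^m \longrightarrow LY \times \Omega_\cC LS^m. \]
The first of these maps is a homology isomorphism by \cref{lem:cup} and the K\"unneth theorem, as $H_*(\Omega S^m;\bbZ)$ is free of finite rank in each degree. The second is one by \cref{lem:james}. Hence $LV \to V_\cC$ is surjective on homology.
\end{proof}

We can now carry out the induction.

\begin{proposition}\label{prop:finite}
If $K$ is simply connected of finite type, then $\eta_K$ is an equivalence.
\end{proposition}

\begin{proof}
We show by induction on $k$ that all these maps are $k$-connected. This is clear for $k=1$. Assume it for $k$, and call $K$ \emph{good} if $\eta_K$ is $(k+1)$-connected.

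\emph{Spheres are good.} For $m \geq 3$, the map $c$ of \cref{lem:james} is an equivalence, as its source and target are simply connected. Thus $\Omega\eta_{S^m} = Rc \circ \eta_{\Omega S^m}$ is $k$-connected, and $S^m$ is good. For $m=2$, the unit is an isomorphism on $\pi_2$. The Hopf map $w$ is an isomorphism on $\pi_j$ for $j \geq 3$, and so is $RLw$ by \cref{lem:hopf} and \cref{cor:basic}(1). Hence $S^2$ is good because $S^3$ is.

\emph{A complex is good if its $(k+1)$-skeleton is.} The inclusion $i$ of this skeleton is $(k+1)$-connected. So is $Li$, by \cref{cor:basic}(2) and the Hurewicz theorem, and so is $RLi$. The claim follows from the naturality of $\eta$.

It remains to treat finite complexes with one vertex, no $1$-cells, and dimension at most $k+1$. Let $n_j$ be the number of $j$-cells. We argue by induction on $(n_2,\ldots,n_{k+1})$ in the lexicographic order, the point being trivially good.

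Write $K = Y \cup e^m$ with $m = \dim K$, and let $V$ be the fiber of $K \to S^m$. By homotopy excision, $\pi_j(K,Y) \to \pi_jS^m$ is bijective for $j \leq m$ and surjective for $j = m+1$. So $Y \to V$ is $m$-connected. Up to homotopy, $V$ is therefore obtained from $Y$ by attaching cells of dimension greater than $m$, finitely many in each dimension. Its $(k+1)$-skeleton precedes $K$ in the lexicographic order, so $V$ is good.

By \cref{prop:pinch}, the units form a map of fiber sequences
\[
\begin{tikzcd}
V \ar[r] \ar[d] & K \ar[r] \ar[d] & S^m \ar[d] \\
RLV \ar[r] & RLK \ar[r] & RLS^m.
\end{tikzcd}
\]
The outer maps are $(k+1)$-connected, hence so is the middle one.
\end{proof}

\begin{corollary}\label{cor:sc}
If $K$ is simply connected, then $\eta_K$ is an equivalence.
\end{corollary}

\begin{proof}
We first show that $\varepsilon_X$ is an equivalence for simply connected $X$. If $X$ is finite, then $RX$ has finite type by \cref{cor:basic}(1). So $\eta_{RX}$ is an equivalence, hence so are $R\varepsilon_X$ and $\varepsilon_X$.

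In general, write $X$ as the directed union of finite simply connected subcomplexes $X_\alpha$. If $J$ is a finite simply connected complex, then so is $LJ$ up to homotopy, by \cref{cor:basic}(2). Therefore
\[ [J,RX] = [LJ,X] = \colim_\alpha\, [LJ,X_\alpha] = \colim_\alpha\, [J,RX_\alpha]. \]
Every homology class of a simply connected space, and every relation between such classes, is carried by such a $J$. Hence $H_*(RX) = \colim_\alpha H_*(RX_\alpha)$, and so
\[ H_*(LRX) = \colim_\alpha H_*(LRX_\alpha) \cong \colim_\alpha H_*(X_\alpha) = H_*(X), \]
the isomorphism being induced by $\varepsilon$. Thus $\varepsilon_X$ is an equivalence.

Taking $X = LK$ shows that $L\eta_K$ is an equivalence. So $\eta_K$ is a homology isomorphism between simply connected spaces.
\end{proof}

\begin{proof}[Proof of \cref{thm:spaces}]
For connected $K$, \cref{prop:cover,cor:sc} show that $\eta_K$ is an isomorphism on $\pi_1$ and an equivalence on universal covers. The general case follows, since $L$ preserves coproducts and $R$ preserves inclusions of components by \cref{lem:detect}. So $L$ is fully faithful. Its right adjoint is conservative by \cref{lem:detect}, and is therefore an equivalence.
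\end{proof}

\section{$(\infty,1)$-categories}\label{sec:cat}

We now prove the second rigidity theorem, in a stronger form.

\begin{theorem}\label{thm:cat}
For every enhancement $(\cC,\Phi)$ of $\ho\Cati$, there is an equivalence $N \colon \cC \to \Cati$ such that $\ho N \cong \Phi$.
\end{theorem}

The functor $N$ will be a nerve. Call a category \emph{gaunt} if its only isomorphisms are identities. A gaunt category $P$ is a $0$-truncated object of $\Cati$, which means that the projections $P \times_{P \times P} P \to P$ are equivalences. By \eqref{star}, $P$ is also $0$-truncated in $\cC$. Thus the ordinary category of gaunt categories is a full subcategory of $\cC$, and $\cC_{/P}$ is an enhancement of $\ho((\Cati)_{/P})$. We define a simplicial space $NY$ by
\[ (NY)_n = \Map_\cC([n],Y). \]
The functor $N$ preserves finite limits, and on gaunt categories it is the usual nerve.

For $E$ over $P$ and a subcategory $U \subseteq P$, write $\Gamma_U(E)$ for the space of maps $U \to E$ over $P$ in $\cC$. Write $\Gamma^0_U(E)$ for the same space formed in $\Cati$.

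\begin{lemma}\label{lem:sections}
The spaces $\Gamma_P(E)$ and $\Gamma^0_P(E)$ have the same components, and corresponding homotopy groups have the same cardinality. If a map over $P$ induces an equivalence on $\Gamma^0_P$, then it induces one on $\Gamma_P$.
\end{lemma}

\begin{proof}
The loop space of $\Gamma_P(E)$ at a section is $\Gamma_P(P \times^\cC_E P)$, and the fibers of $\Gamma_P(E) \to \Gamma_P(E')$ are the spaces $\Gamma_P(E \times^\cC_{E'} P)$. Now argue as in \cref{lem:detect}.
\end{proof}

For an interval $U = [a,b]$ in $[n]$, restriction from $(\Cati)_{/[n]}$ to $(\Cati)_{/U}$ has a fully faithful right adjoint. The resulting reflection is the join $r_UE = [0,a) \star E|_U \star (b,n]$. By \cref{lem:reflective}, $r_U$ is also a reflection of $\cC_{/[n]}$. Restriction from its image to $\cC_{/U}$ is an equivalence by \cref{thm:nrs}. We therefore have natural equivalences
\begin{equation}\label{eq:restrict}
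\Gamma_{[n]}(r_UE) \xrightarrow{\ \simeq\ } \Gamma_U(r_UE) \xleftarrow{\ \simeq\ } \Gamma_U(E).
\end{equation}

For a space $A$, let $\Sigma A$ be the $\infty$-category over $[1]$ with contractible fibers over $0$ and $1$, and with $\Map(0,1) = A$.

\begin{proposition}\label{prop:nerve}
Let $Y$ be an $\infty$-category.
\begin{enumerate}
\item The simplicial space $NY$ is a complete Segal space. A map $[1] \to Y$ is invertible in $NY$ if and only if it is invertible in $Y$.
\item For objects $x,y$ and $A = \Map_Y(x,y)$, there is a map $\Sigma A \to Y$ with $0 \mapsto x$ and $1 \mapsto y$ that induces an equivalence on $\Map(0,1)$, both before and after applying $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E = Y \times [n]$, so that $\Gamma_{[n]}(E) = (NY)_n$. Put $U = [0,k]$ and $V = [k,n]$, and form the comparison map
\[ E \longrightarrow E^\flat = r_UE \times^\cC_{r_{\{k\}}E} r_VE. \]
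Over $U$, the maps $E \to r_UE$ and $r_VE \to r_{\{k\}}E$ are equivalences, hence so is $E \to E^\flat$. The same holds over $V$. Since $[n]$ is the pushout of $U$ and $V$ in $\Cati$, this map is an equivalence on $\Gamma^0_{[n]}$, and therefore on $\Gamma_{[n]}$. By \eqref{eq:restrict}, this is the Segal condition.

A morphism is invertible if and only if it is homotopic to a constant map $[1] \to Y$. The same is true of its invertibility in $NY$: a left or right inverse there is witnessed by a map $[2] \to Y$, and so is one in $Y$.

Now take $n=1$. By \eqref{eq:restrict}, the fiber of the source map $(NY)_1 \to (NY)_0$ over $x$ is $\Gamma_{[1]}(E_x)$, where $E_x = E \times^\cC_{r_{\{0\}}E} [1]$. By \eqref{star}, $\Gamma^0_{[1]}(E_x)$ is the core of $Y_{x/}$, in which the invertible morphisms form one contractible component. By \cref{lem:sections}, the same holds in $\Gamma_{[1]}(E_x)$. This is completeness.

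Finally, $r_{\{0\}}E \times_{[1]} r_{\{1\}}E = Y \star Y$. By \eqref{star}, the $\cC$-pullback of $E \to Y \star Y$ along the section $(x,y)$ is $\Sigma A$, with its canonical map to $Y \times [1]$. Applying $\Gamma_{[1]}$ and \eqref{eq:restrict} identifies $\Map_{N\Sigma A}(0,1) = \Gamma_{[1]}(\Sigma A)$ with the fiber of $(NY)_1 \to (NY)_0 \times (NY)_0$ over $(x,y)$. This proves (2).
\end{proof}

We may thus regard $N$ as a functor $\cC \to \Cati$ preserving finite limits. The next lemma compares it with the identity. Categories of simplices are used in a similar way in Arlin's work on prederivators \cite{Arl20}.

\begin{lemma}\label{lem:phi}
There is a natural transformation $\varphi_Y \colon Y \to NY$ on $\ho\Cati$ that induces the tautological bijections $[[n],Y] \cong [[n],NY]$.
\end{lemma}

\begin{proof}
Represent $Y$ by a quasi-category. Its category of simplices $\Delta_{/Y}$ is gaunt. The last vertex map $\lambda \colon \Delta_{/Y} \to Y$ is natural in $Y$ and is a localization \cite[\S7.3]{Cis19}. By \cref{prop:nerve}(1), the map
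\[ N\lambda \colon \Delta_{/Y} = N(\Delta_{/Y}) \longrightarrow NY \]
inverts the same morphisms as $\lambda$. So $N\lambda = \varphi_Y\lambda$ for a unique homotopy class $\varphi_Y$. Uniqueness gives naturality, and shows that $\varphi_Y$ is the identity for gaunt $Y$. The last claim is naturality for maps $[n] \to Y$.
\end{proof}

\begin{proof}[Proof of \cref{thm:cat}]
It suffices to show that every $\varphi_Y$ is an equivalence. Then $\ho N \cong \Phi$, and \cref{thm:nrs} applies.

The $\infty$-groupoids form a reflective subcategory of $\Cati$, and the objects $\Sigma A$ form one of $(\Cati)_{/[1]}$. By \cref{lem:reflective}, this gives two enhancements of $\ho\Spc$, and \cref{sec:comparison} applies to both. Their comparison functors are
\[ R_0A = NA \qquad\text{and}\qquad R_1A = \Map_{N\Sigma A}(0,1). \]
The map $\varphi_{\Sigma A}$ induces a natural map $\alpha_A \colon A \to R_1A$ in $\ho\Spc$, which is bijective on $\pi_0$. Each $\varphi_Y$ is essentially surjective. By \cref{prop:nerve}(2), it is an equivalence if and only if $\alpha_A$ is one for every mapping space $A$ of $Y$. We show that $\alpha_A$ is always an equivalence.

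\emph{Eilenberg--MacLane spaces.} The claim holds for discrete $A$, because $R_1A$ is then discrete. Hence $\varphi_{K(\bbZ,1)}$ is an equivalence. For abelian groups $M$, the map
\[ \varphi \colon K(M,n) \longrightarrow R_0K(M,n) \simeq K(M,n) \]
is natural in $M$, so it is multiplication by an integer $e_n$, and $e_1 = \pm1$. Naturality for the Bockstein gives $e_{n+1} \equiv b_ne_n \pmod \ell$ for each prime $\ell$. By \cref{cor:basic}(3), every $e_n$ is $\pm 1$. So $\varphi_{K(M,n+1)}$ is an equivalence, and therefore $\alpha_{K(M,n)}$ is one.

\emph{Higher homotopy groups.} Fix $a \in A$ and $n \geq 2$, and let $A'$ be the $(n-1)$-connected cover of $A$ at $a$. The map $A' \to A$ is $(n-2)$-truncated, and $A' \to K(\pi_n(A,a),n)$ is $(n+1)$-connected. By \cref{lem:detect}, both induce isomorphisms on $\pi_n$, before and after applying $R_1$. Hence $\alpha_A$ is an isomorphism on $\pi_n$.

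\emph{Fundamental groups.} By \cref{lem:detect}, we may replace $A$ by a component, then by $BG$ for $G = \pi_1A$, and then by the Borel construction $E$ of $K(\bbZ G,2)$. Let $\alpha \colon G \to G'$ be the map induced by $\alpha_E$ on $\pi_1$. By \cref{lem:theta}, $\pi_2R_1E$ is a free $\bbZ G'$-module of rank one. By the previous step, its restriction along $\alpha$ is isomorphic to $\bbZ G$. This module is faithful, so $\alpha$ is injective. Its coinvariants are $\bbZ \cong \bbZ[\alpha(G)\backslash G']$, so $\alpha$ is surjective.
\end{proof}

\section{Model structures}\label{sec:models}

We finish by translating the two theorems into the language of model categories, which we take to be bicomplete with functorial factorizations. As in \cite[\S5]{KLW}, let $\sSet_Q$ and $\sSet_J$ be the Quillen and Joyal model structures. Let $\cSet_{IQ}$ and $\cSet_{IJ}$ be the model structures they induce on cubical sets with connections, and let $\cSet_G$ be the Grothendieck model structure.

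\begin{corollary}\label{cor:model}
Let $\cM$ be a model category.
\begin{enumerate}
\item There is an equivalence $\Ho(\cM) \simeq \Ho(\sSet_Q)$ preserving the images of homotopy pullback squares if and only if $\cM$ is Quillen equivalent to $\sSet_Q$, or equivalently to $\cSet_{IQ}$. In that case there are left Quillen equivalences $\sSet_Q \to \cM$ and $\cSet_G \to \cM$.
\item There is an equivalence $\Ho(\cM) \simeq \Ho(\sSet_J)$ preserving the images of homotopy pullback squares if and only if $\cM$ is Quillen equivalent to $\sSet_J$, or equivalently to $\cSet_{IJ}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Quillen equivalences preserve homotopy pullbacks, and the cubical and simplicial models are Quillen equivalent by \cite{KLW}. Conversely, let $\cC$ be the $\infty$-categorical localization of $\cM$. It is locally small and bicomplete, its homotopy category is $\Ho(\cM)$, and its pullbacks are the homotopy pullbacks \cite[Ch.~7]{Cis19}. So in each case $\cC$ is an enhancement.

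In (1), a cosimplicial frame on a cofibrant replacement of the terminal object gives a Quillen adjunction $\sSet_Q \rightleftarrows \cM$ with derived right adjoint $R$ \cite[Ch.~5]{Hov99}. It is a Quillen equivalence by \cref{thm:spaces}. Precomposing with triangulation \cite[\S5]{KLW} gives the functor from $\cSet_G$.

In (2), the inclusion $\Delta \to \cC$ is represented by a functor $\Delta \to \cM$ \cite[\S7.9]{Cis19}. This yields a left Quillen functor from the projective model structure on simplicial spaces to $\cM$ \cite[\S2]{Dug01}, with derived right adjoint $N$. By \cref{prop:nerve}, it descends to the localization presenting complete Segal spaces. There it is a Quillen equivalence by \cref{thm:cat}. That localization is Quillen equivalent to $\sSet_J$ \cite{JT07}.
\end{proof}

Since \cref{thm:cat} lifts the given equivalence, it also determines the symmetries of the homotopy category.

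\begin{corollary}
Every autoequivalence of $\ho\Cati$ that preserves distinguished squares is isomorphic to the identity or to $Y \mapsto Y^{\mathrm{op}}$.
\end{corollary}

\begin{proof}
By \cref{thm:cat}, it is induced by an autoequivalence of $\Cati$. By To\"en's theorem \cite{Toe05}, there are exactly these two.
\end{proof}

\begin{remark}
We have not determined whether the hypothesis on squares can be omitted from either theorem. For spaces, we also do not claim that the given equivalence $\Phi$ is isomorphic to $\ho R$.
\end{remark}

\end{document}
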